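\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[round]{natbib}

\title[Quasi-Sure Lower Functions]{A Short Proof of the Entropy Test\\
   for Quasi-Sure Lower Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\Cp}{\mathrm{cap}}
\newcommand{\e}{\varepsilon}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\begin{abstract}
   Khoshnevisan, Levin, and M\'endez-Hern\'andez used Kolmogorov's
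   $\e$-entropy to decide on which sets of times the Ornstein--Uhlenbeck
   process on Wiener space can violate a given lower function.
   We give a short, self-contained proof of their integral test.
   We discretize along the level sets of the lower function, after which
   the divergence half reduces to one bound,
   $\mathrm{Var}\,N\le a\,\E N$, for a count of ordinary Brownian
   small-ball events. The inequality of Lifshits and Shi, which the
   original proof quotes, is derived here from the one-dimensional
   small-ball estimate by conditioning.
\end{abstract}
\maketitle

\section{Introduction}

Write $\mu$ for Wiener measure on $C(\R_+)$, and $U=\{U_s\}_{s\ge0}$
for the stationary Ornstein--Uhlenbeck process on that space.
Each $U_s$ is a Brownian path. Nevertheless, a property that has full
$\mu$-measure may fail for $U_s$ at some random times $s$. If with
probability one there are no such times, then the property is said to hold
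\emph{quasi-surely} [q.s.]. To locate the exceptional times,
\citet{KLM} attach to each Borel set $G\subseteq\R_+$ the capacity
\begin{equation}
   \Cp_G(\Lambda):=\int_0^\infty
   \P\left\{ U_s\in\Lambda\text{ for some }s\in G\cap[0,\sigma]\right\}
   e^{-\sigma}\,d\sigma .
\end{equation}

The property that concerns us comes from the law of the iterated logarithm
of \citet{chung}. Given a non-increasing $H:\R_+\to\R_+$, let
\begin{equation}
   \mathscr{L}(H):=\left\{ f\in C(\R_+):\ \liminf_{t\to\infty}
   \left[\sup_{u\in[0,t]}|f(u)|-H(t)\sqrt t\right]>0\right\}.
\end{equation}
The \emph{Kolmogorov $\e$-entropy} $\K_E(\e)$ of a bounded set
$E\subset\R$ is the largest size of a subset of $E$ whose points are at
mutual distance at least $\e$. Put $\lambda:=\pi^2/8$ and
\begin{equation}
   \psi_H(E):=\int_1^\infty\frac{\K_E(H^6(t))}{tH^2(t)}\,
   e^{-\lambda/H^2(t)}\,dt,
\end{equation}
where the integrand is zero if $H(t)=0$. Our purpose is to give a simpler
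proof of the following result.

\begin{theorem}[\citealp{KLM}, Theorem 1.1]\label{thm:main}
   Let $H:\R_+\to\R_+$ be non-increasing, and let $G\subset\R_+$ be a
   bounded Borel set. Then $\Cp_G(\mathscr{L}(H)^\complement)=0$ if and
   only if $G$ is the union of closed subsets $G_1,G_2,\ldots$ such that
   $\psi_H(G_k)<\infty$ for every $k$.
\end{theorem}

Here ``closed'' means closed in $G$. If $G$ is an $F_\sigma$, then one
obtains the same condition by using closed subsets of $\R$. For other sets
the relative reading is forced. For instance, the irrationals of $[0,1]$
are not a countable union of closed subsets of $\R$, although the capacity
vanishes when $H(t)=e^{-t}$.

When $G$ is a point, Theorem~\ref{thm:main} is Chung's integral test.
Intervals yield its quasi-sure counterpart.

\begin{corollary}[\citealp{KLM}, Corollary 1.2]\label{cor:main}
   For non-increasing $H:\R_+\to\R_+$, the event $\mathscr{L}(H)$ holds
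   q.s.\ if and only if
   \begin{equation}\label{eq:qs}
      \int_1^\infty e^{-\lambda/H^2(t)}\frac{dt}{tH^8(t)}<\infty .
   \end{equation}
\end{corollary}

The only earlier proof that we know is the original one. It starts from an
estimate of \citet{LS} for planar Brownian motion in a thin rhombus.
It then follows \citet{erdos}: One reduces to the case where $H(t)$ is of
order $(\ln\ln t)^{-1/2}$, and samples at the times $\exp(n/\ln n)$.
The resulting events involve an infimum over all $s\in G$. Their
correlations are estimated in three separate ranges, up to constant
factors.

Three changes shorten this route.
\begin{enumerate}
   \item We prove the rhombus estimate directly (Lemma~\ref{lem:corr}).
      Given the difference of two correlated Brownian motions, their
      average must stay in a narrowed interval. A crude bound on one block
      of time and submultiplicativity then give the exponent $1/3$.
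   \item We round $H^{-2}$ to an integer $n$, and use the mesh $1/n$ in
      $\ln t$ and the mesh $n^{-3}$ in $s$. This works for every monotone
      $H$, so Erd\H{o}s's reduction and his sequence are not needed.
   \item We count events that each concern a single path $U_s$. The exact
      small-ball probability then controls covariances, and the variance
      of the count is at most a constant times its mean. The intermediate
      range disappears, and Chebyshev's inequality gives probability one
      without a zero--one law.
\end{enumerate}

Apart from basic properties of Brownian motion and of $U$, we use only the
classical facts \eqref{eq:series} and \eqref{eq:anderson} below, Baire's
theorem, and the fact that Borel sets are continuous images of Polish
spaces.

Several ideas are borrowed. The scale $n^{-3}$, and the use of
Lemma~\ref{lem:corr} along a separated set, are those of \citet{KLM}.
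The maximal inequality of Section~\ref{sec:cap} is the first-passage
argument of L\'evy and Ottaviani. The variance form of the Borel--Cantelli
lemma goes back to \citet{ER}. The category argument is the usual one for
limsup random fractals; see \citet{KPX} and \citet[Section 2]{KLM2}.
We run it in a Polish space that parametrizes $G$, a device which underlies
the covering theorem of \citet{solecki}.

The letters $a$ and $b$ stand for positive, finite, absolute constants, not
necessarily the same at each appearance.

\section{Brownian Sheet, and the Capacity of Small Balls}\label{sec:cap}

As in \citet{KLM}, we realize $U$ by Williams's formula
\begin{equation}\label{eq:U}
   U_s(t)=e^{-s/2}B(e^s,t),
\end{equation}
where $B$ is a Brownian sheet on a complete probability space.
Thus $s\mapsto U_s$ is a stationary, reversible, strong Markov process,
and $t\mapsto U_\bullet(t)$ has independent increments and obeys Brownian
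scaling. The random field
\begin{equation}
   M_s(t):=\sup_{u\in[0,t]}|U_s(u)|
\end{equation}
is continuous in $(s,t)$. It is immediate from the definition of $\Cp_G$
that, for $G\subseteq[0,q]$,
\begin{equation}\label{eq:capP}
   \Cp_G(\Lambda)\le\P\{U_s\in\Lambda\text{ for some }s\in G\}
   \le e^q\,\Cp_G(\Lambda).
\end{equation}

Let $W$ be a standard linear Brownian motion. The law of its exit time from
$[-1,1]$ is classical \citep[see][]{chung}: For $h\ge0$,
\begin{equation}\label{eq:series}
   p(h):=\P\{|W|\le1\text{ on }[0,h]\}
   =\frac4\pi\sum_{k=0}^\infty\frac{(-1)^k}{2k+1}e^{-(2k+1)^2\lambda h}.
\end{equation}
The series alternates, and may be differentiated termwise for $h>0$. Hence,
\begin{equation}\label{eq:p}
   \tfrac12e^{-\lambda h}\le p(h)\le2e^{-\lambda h}\quad(h\ge0),
   \qquad
   |p'(h)|\le ae^{-\lambda h}\quad(h\ge\tfrac12).
\end{equation}
By the inequality of \citet{anderson}, the center of an interval is the
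best starting point from which to stay inside it. That is, for all
$x\in\R$, $t\ge0$, and $r>0$,
\begin{equation}\label{eq:anderson}
   \P\{|x+W|\le r\text{ on }[0,t]\}\le p(t/r^2).
\end{equation}

We also record that for all $E\subseteq[0,1]$ and $\e>0$,
\begin{equation}\label{eq:K}
   \K_E(\e)\le1+\e^{-1},\qquad
   \K_{\overline E}(\e)\le\K_E(\e/2)\le2\K_E(\e).
\end{equation}
For the last inequality, keep every other point of an $(\e/2)$-separated
set. [It shows also that Theorem~\ref{thm:main} is unaffected if $U$ is run
at another constant speed.] For each $h\ge1$, fix an $h^{-3}$-separated set
$E_h\subseteq E$ that has $\K_E(h^{-3})$ points. The $k$th point of $E_h$
on either side of $s\in E_h$ is at least $kh^{-3}$ away from $s$.
Therefore, for every $c>0$,
\begin{equation}\label{eq:net}
   \sum_{s'\in E_h}\exp\left(-ch|s-s'|^{1/3}\right)
   \le2\sum_{k=0}^\infty e^{-ck^{1/3}}<\infty .
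\end{equation}

\begin{theorem}[\citealp{KLM}]\label{thm:est}
   For all $h\ge1$ and $E\subseteq[0,1]$,
   \begin{equation}
      b\,\K_E(h^{-3})e^{-\lambda h}
      \le\P\left\{\inf_{s\in E}M_s(h)\le1\right\}
      \le a\,\K_E(h^{-3})e^{-\lambda h}.
   \end{equation}
\end{theorem}

The proof bounds $\P\{M_s(h)\le1\text{ for some }s\in E\}$ in the same way
when $E$ is Borel. By \eqref{eq:capP} and scaling, it follows that
$\Cp_E\{\sup_{[0,1]}|f|\le r\}$ is of order
$\K_E(r^6)e^{-\lambda/r^2}$ for $r\in(0,1)$.
Theorem~\ref{thm:main} requires only the upper bound and the following
lemma.

\begin{lemma}\label{lem:corr}
   For all $h\ge0$ and $s,s'\in[0,1]$,
   \begin{equation}\label{eq:corr}
      \P\{M_s(h)\le1\,,\,M_{s'}(h)\le1\}
      \le a\exp\left(-\lambda h-bh|s-s'|^{1/3}\right).
   \end{equation}
\end{lemma}

This inequality is due to \citet[Proposition 2.1]{LS}. We take the
statement from \citet{KLM}, and have not compared the argument below with
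that of Lifshits and Shi. For the related eigenvalue asymptotics of thin
rhombi see \citet{freitas}.

\begin{proof}
   We may suppose that $d:=|s-s'|>0$. The processes
   \[
      S:=\tfrac12(U_s+U_{s'})\quad\text{and}\quad
      D:=\tfrac12(U_s-U_{s'})
   \]
   are independent Brownian motions. The variance of $D(1)$ is
   $\e^2:=\frac12(1-e^{-d/2})\in[d/8,d/4]$, and that of $S(1)$ is
   $v:=1-\e^2\ge3/4$. Define
   \begin{equation}
      Q(h):=e^{\lambda vh}\sup_{x,y\in\R}
      \P\{|x+S|+|y+D|\le1\text{ on }[0,h]\}.
   \end{equation}
   Since $\max(|U_s|,|U_{s'}|)=|S|+|D|$, the probability in
   \eqref{eq:corr} is at most $e^{-\lambda vh}Q(h)$. By \eqref{eq:p} and
   \eqref{eq:anderson} we have $Q\le2$, and by the Markov property
   $Q(h+h')\le Q(h)Q(h')$. We claim that
   \begin{equation}\label{eq:block}
      Q(L)\le e^{-1},\quad\text{where }L:=(\eta^2\e)^{-2/3}
      \text{ and }\eta:=10^{-4}.
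   \end{equation}

   Fix $x$ and $y$, condition on $D$, and let $m$ be the minimum of
   $|y+D|$ over $[(1-\eta)L,L]$. The event in $Q(L)$ requires that
   $|x+S|\le1$ until time $(1-\eta)L$, and that $|x+S|\le1-m$ from then
   until time $L$. Its conditional probability vanishes if $m\ge1$.
   Otherwise, by \eqref{eq:anderson} and \eqref{eq:p}, it is at most
   \begin{equation}
      p\big(v(1-\eta)L\big)\,p\left(\frac{v\eta L}{(1-m)^2}\right)
      \le4e^{-\lambda vL}e^{-\eta Lm},
   \end{equation}
   because $(1-m)^{-2}\ge1+2m$ and $2\lambda v\ge1$.

   By scaling and the choice of $L$, the variable $\eta Lm$ has the law of
   $\xi/\eta$, where $\xi:=\min_{[1-\eta,1]}|z+W|$ and
   $z:=y/(\e\sqrt L)$. Let $R:=\max_{[1-\eta,1]}|W-W(1-\eta)|$. Then
   $\E R\le2\sqrt\eta$, and $R$ is independent of $W(1-\eta)$, whose
   density is bounded by one. Consequently,
   \begin{equation}
      \P\{\xi\le\sqrt\eta\}\le\P\{|z+W(1-\eta)|\le\sqrt\eta+R\}
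      \le6\sqrt\eta .
   \end{equation}
   Thus $Q(L)\le4\sup_z\E e^{-\xi/\eta}\le24\sqrt\eta+4e^{-1/\sqrt\eta}
   <e^{-1}$, which is \eqref{eq:block}.

   It follows that $Q(h)\le2e^{-\lfloor h/L\rfloor}$. So the probability
   in \eqref{eq:corr} is at most
   \begin{equation}
      2e\cdot\exp\left(-\lambda h+\lambda\e^2h-\eta^{4/3}\e^{2/3}h\right).
   \end{equation}
   This proves \eqref{eq:corr} for $d\le d_0$, where $d_0\in(0,1)$ is an
   absolute constant. Finally, by reversibility, the probability in
   \eqref{eq:corr} equals
   $\|\Pi_{d/2}\mathbf{1}_\Lambda\|^2_{L^2(\mu)}$, where $\Pi$ is the
   semigroup of $U$ and $\Lambda:=\{f:\sup_{[0,h]}|f|\le1\}$. This is
   non-increasing in $d$, since $\Pi$ consists of contractions. For a
   general $d\le1$ we can therefore use the bound at distance $d_0d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}: Lower Bound]
   Let $E\ne\varnothing$, and let $N$ count the $s\in E_h$ for which
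   $M_s(h)\le1$. Then $\E N=\K_E(h^{-3})p(h)$, while
   $\E[N^2]\le a\,\E N$ by \eqref{eq:corr} and \eqref{eq:net}. Now use
   $\P\{N>0\}\ge(\E N)^2/\E[N^2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}: Upper Bound]
   Let $\delta:=h^{-3}$ and $\tau:=\inf\{s\ge0:M_s(h)\le1\}$. Every point
   of $E$ is within $\delta$ of $E_h$, so $E$ is covered by
   $2\K_E(\delta)$ closed subintervals of $\R_+$ of length $\delta$.
   By stationarity it suffices to prove that
   $\P\{\tau\le\delta\}\le ae^{-\lambda h}$.

   On $\{\tau\le\delta\}$, and given the past at time $\tau$, the path
   $U_\delta$ has the law of
   \[
      e^{-(\delta-\tau)/2}\,U_\tau+\sqrt{1-e^{-(\delta-\tau)}}\;W,
   \]
   where $W$ is an independent Brownian motion. The coefficient of $W$ is
   at most $\sqrt\delta$, and $|W|\le\sqrt h$ on $[0,h]$ with probability
   $p(1)$. Since $\sqrt{\delta h}=1/h$,
   \begin{equation}
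      p(1)\,\P\{\tau\le\delta\}\le\P\{M_\delta(h)\le1+h^{-1}\}
      =p\left(\frac{h}{(1+h^{-1})^2}\right)\le2e^{-\lambda(h-2)}.
   \end{equation}
   This is the required bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

We first state a test in which $s$ is allowed to depend on $t$.

\begin{proposition}\label{pr:test}
   Let $H:\R_+\to\R_+$ be non-increasing, and let $E\subseteq[0,1]$ be
   non-empty.
   \begin{enumerate}
      \item[(i)] If $\psi_H(E)<\infty$, then a.s.\
         $\inf_{s\in E}M_s(t)-H(t)\sqrt t\to\infty$ as $t\to\infty$.
      \item[(ii)] If $\psi_H(E)=\infty$, then a.s.\ for every $T$ there
         exist $s\in E$ and $t\ge T$ such that $M_s(t)<H(t)\sqrt t$.
   \end{enumerate}
\end{proposition}

We deduce the theorem from this proposition, and prove the two halves of
the proposition afterwards.

\begin{definition}
   A subset of $[0,1]$ is \emph{small} if it can be covered by sets
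   $C_1,C_2,\ldots\subseteq[0,1]$ with $\psi_H(C_k)<\infty$ for all $k$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
   Each of the two conditions of the theorem holds for $G$ if and only if
   it holds for all of the sets $G\cap[k,k+1]$. Each is also invariant
   under translation, by \eqref{eq:capP} and stationarity. So let
   $G\subseteq[0,1]$. By \eqref{eq:K},
   $\psi_H(G\cap\overline{C_k})\le2\psi_H(C_k)$. Hence the decomposition
   in the theorem exists exactly when $G$ is small.

   If $G$ is small, then we apply part (i) to each non-empty $C_k$. We
   find that a.s.\ $U_s\in\mathscr{L}(H)$ for all $s\in G$, so the
   capacity is zero.

   Suppose that $G$ is not small. Being Borel, $G$ is the image of a
   Polish space $Y$ under a continuous map $\varphi$
   \citep[Theorem 13.7]{kechris}. Fix a countable base for $Y$. Let $Y_0$
   be the union of the basic open sets that have a small image, and let
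   $F:=Y\setminus Y_0$. Then $\varphi(Y_0)$ is small, so the closed set
   $F$ is not empty. Moreover,
   \begin{equation}
      \psi_H(\varphi(O\cap F))=\infty
      \quad\text{for every basic open set $O$ that meets $F$}.
   \end{equation}
   Indeed, otherwise
   $\varphi(O)\subseteq\varphi(O\cap F)\cup\varphi(Y_0)$ would be small,
   and $O$ would lie in $Y_0$. Apply part (ii) to the countably many sets
   $\varphi(O\cap F)$. It shows that a.s.\ all of the sets
   \begin{equation}
      \mathscr{S}_T:=\left\{y\in F:\ M_{\varphi(y)}(t)<H(t)\sqrt t
      \text{ for some }t\ge T\right\}\qquad(T=1,2,\ldots)
   \end{equation}
   are dense in $F$. They are open in $F$ because $M$ and $\varphi$ are
   continuous. By Baire's theorem they have a common point $y$. Then
   $s:=\varphi(y)$ is in $G$, and $U_s\notin\mathscr{L}(H)$. The capacity
   is therefore positive, by \eqref{eq:capP}.
\end{proof}

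\begin{remark}
   At this step \citet{KLM} argue by compactness, and treat their analogues
   of $\mathscr{S}_T$ as closed sets. Some localization is needed,
   however, because $\psi_H(G)=\infty$ does not by itself produce an
   exceptional $s$ in a compact set $G$. For example, if
   $\lambda/H^2(t)=\ln\ln t+3\ln\ln\ln t$ for large $t$, then
   $G=\{0,1,\frac12,\frac13,\ldots\}$ is small although
   $\psi_H(G)=\infty$. Compare \citet[Section 2]{KLM2}.
\end{remark}

To prove Proposition~\ref{pr:test}, define for all integers $n\ge1$,
\begin{equation}
   I_n:=\left\{x\ge0:\ n-1\le H^{-2}(e^x)<n\right\},\qquad
   w_n:=\K_E(n^{-3})e^{-\lambda n}.
\end{equation}
Since $H$ is monotone, the $I_n$ are disjoint intervals, possibly empty or
unbounded. Let $|I_n|$ denote the length of $I_n$. For $x\in I_n$ we have
$1<nH^2(e^x)\le1+H^2(1)$. So after the substitution $t=e^x$, the integrand
of $\psi_H(E)$ is comparable to $nw_n$ on $I_n$. By \eqref{eq:K}, the
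constants in this comparison depend only on $H(1)$. Therefore,
\begin{equation}\label{eq:sum}
   \psi_H(E)<\infty\quad\Longleftrightarrow\quad
   \sum_{n=1}^\infty n|I_n|w_n<\infty .
\end{equation}
On the other hand, $w_n\le2n^3e^{-\lambda n}$, so that in all cases
\begin{equation}\label{eq:free}
   \sum_{n=1}^\infty nw_n<\infty .
\end{equation}
In other words, we can lengthen or shorten every $I_n$ by a fixed amount
without affecting the test.

\begin{proof}[Proof of Proposition~\ref{pr:test}: First Half]
   Let $H_0(t):=(1+t)^{-1/8}$. Then
   $\psi_{\max(H,H_0)}(E)\le\psi_H(E)+\psi_{H_0}(E)<\infty$, so we may
   suppose that $H\ge H_0$. The $I_n$ then cover $\R_+$, and each is
   bounded by \eqref{eq:sum}.

   For each $n\ge4$, cover $I_n$ by at most $n|I_n|+1$ intervals of the
   form $[x,x+1/n]$. By scaling and Theorem~\ref{thm:est} with $h=n-3$,
   each such pair $(n,x)$ satisfies
   \begin{equation}
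      \P\left\{\inf_{s\in E}M_s^2(e^x)\le\frac{e^x}{n-3}\right\}\le aw_n .
   \end{equation}
   These probabilities are summable, by \eqref{eq:sum} and
   \eqref{eq:free}. Hence a.s.\ only finitely many of the events occur.

   Now let $t$ be large. Choose $n$ with $\ln t\in I_n$, and then a pair
   $(n,x)$ with $\ln t\in[x,x+1/n]$. Since $n\to\infty$ as $t\to\infty$,
   we have eventually
   \begin{equation}
      \inf_{s\in E}M_s^2(t)>\frac{e^x}{n-3}
      \ge\frac{t(1-1/n)}{n-3}\ge\frac{t}{n-2}.
   \end{equation}
   Also, $H_0(t)\le H(t)\le(n-1)^{-1/2}$. It follows that
   \begin{equation}
      \inf_{s\in E}M_s(t)-H(t)\sqrt t
      \ge\sqrt{\frac t{n-2}}-\sqrt{\frac t{n-1}}
      \ge\frac{\sqrt t}{2(n-1)^{3/2}}\ge\tfrac12H_0^3(t)\sqrt t,
   \end{equation}
   and the right-hand side tends to infinity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:test}: Second Half]
   By a \emph{triple} we mean $(n,x,s)$ such that
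   \begin{equation}
      n\ge1,\qquad x\in\tfrac1n\Z,\qquad[x,x+1]\subseteq I_n,\qquad
      s\in E_n .
   \end{equation}
   To each triple we attach the event
   \begin{equation}
      A=A(n,x,s):=\left\{M_s^2(e^x)\le e^x/n\right\}.
   \end{equation}
   It has probability $p(n)$, and it implies that $M_s(t)<H(t)\sqrt t$ at
   $t=e^x$. Only finitely many triples have $x\le X$, for any given $X$,
   because only finitely many of the disjoint sets $I_n\cap[0,X+1]$ can
   contain a unit interval. So it suffices to prove that a.s.\ infinitely
   many of the events occur.

   Let $N_X$ count the triples with $x\le X$ whose event occurs. For each
   $n$ there are at least $n|I_n|-2n$ admissible values of $x$. Thus
   $\E N_X\to\infty$ as $X\to\infty$, by \eqref{eq:p}, \eqref{eq:sum}, and
   \eqref{eq:free}. We will prove that
   \begin{equation}\label{eq:var}
      \mathrm{Var}\,N_X\le a\,\E N_X .
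   \end{equation}
   Chebyshev's inequality then gives $\P\{N_X\le\frac12\E N_X\}\to0$.
   Since $N_X$ increases with $X$, this implies that $N_X\to\infty$ a.s.

   Fix a triple $(n,x,s)$ with event $A$. Let $(n',x',s')$ range over the
   triples with $x'\ge x$, and write $A'$ for its event. For
   \eqref{eq:var} it is enough to show that
   \begin{equation}\label{eq:row}
      \sum_{(n',x',s')}\big[\P(A\cap A')-\P(A)\P(A')\big]^+\le a\,\P(A).
   \end{equation}
   Put $\theta:=e^{x-x'}$. We use the independence of increments at time
   $e^x$, and then \eqref{eq:anderson}, to obtain
   \begin{equation}\label{eq:markov}\begin{split}
      \P(A\cap A')
      &\le\P\left(A\cap\left\{M^2_{s'}(e^x)\le e^{x'}/n'\right\}\right)
         p(n'-n'\theta)\\
      &\le\P(A)\,p(n'-n'\theta).
   \end{split}\end{equation}

   \emph{Terms with $x'>x+1$.} Here $\theta<1/2$. By \eqref{eq:markov} and
   the bound on $p'$ in \eqref{eq:p}, the summand in \eqref{eq:row} is at
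   most
   \begin{equation}
      \P(A)\big[p(n'-n'\theta)-p(n')\big]
      \le a\,\P(A)\,n'\theta\,e^{-\lambda n'/2}.
   \end{equation}
   For a given $n'$ there are at most $2(n')^3$ values of $s'$, and the
   sum of $\theta$ over $x'$ is at most $(1-e^{-1/n'})^{-1}\le2n'$. So
   these terms contribute at most
   $a\,\P(A)\sum_{k\ge1}k^5e^{-\lambda k/2}$, as required.

   \emph{Terms with $x'\le x+1$.} Here $x'\in I_n$, so that $n'=n$ and
   $x'=x+j/n$ for an integer $0\le j\le n$. In particular,
   $\theta\ge1/e$ and $n-n\theta\ge j/2$. The second line of
   \eqref{eq:markov} gives
   \begin{equation}\label{eq:time}
      \P(A\cap A')\le2\,\P(A)\,e^{-j/2}.
   \end{equation}
   On the event in the first line of \eqref{eq:markov}, both $M_s^2(e^x)$
   and $M_{s'}^2(e^x)$ are at most $e^x/(n\theta)$. Scaling and
   Lemma~\ref{lem:corr}, with $h=n\theta$, therefore give
   \begin{equation}\label{eq:space}\begin{split}
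      \P(A\cap A')
      &\le a\exp\left(-\lambda n\theta-bn\theta|s-s'|^{1/3}\right)
         e^{-\lambda(n-n\theta)}\\
      &\le a\,\P(A)\exp\left(-bn|s-s'|^{1/3}\right).
   \end{split}\end{equation}
   The geometric mean of \eqref{eq:time} and \eqref{eq:space} is a bound
   of the form
   \begin{equation}
      \P(A\cap A')\le a\,\P(A)\,e^{-j/4}\exp\left(-bn|s-s'|^{1/3}\right).
   \end{equation}
   By \eqref{eq:net}, its sum over $j\ge0$ and $s'\in E_n$ is at most
   $a\,\P(A)$. This proves \eqref{eq:row}, and with it the proposition.
\end{proof}

\begin{remark}
   \citet{KLM} also state their theorem as a dichotomy: Almost surely,
   $\inf_{s\in G}\liminf_{t\to\infty}[M_s(t)-H(t)\sqrt t\,]$ is $+\infty$
   if $G$ is small, and $-\infty$ if it is not. Part (i) gives the first
   case. For the second, put $\widetilde H:=H/\sqrt{1+H^2}$. This only
   shifts the index of the $I_n$ by one, so $H$ and $\widetilde H$ have
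   the same small sets. Hence a.s.\ there are $s\in G$ and $t_k\to\infty$
   with $M_s(t_k)<\widetilde H(t_k)\sqrt{t_k}$. Part (i), applied to $H_0$
   and $[0,1]$, forces $\widetilde H(t_k)>H_0(t_k)$ for large $k$. Since
   $H-\widetilde H\ge\frac12\widetilde H^3$, it follows that
   $M_s(t_k)-H(t_k)\sqrt{t_k}\to-\infty$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
   If $J$ is a bounded interval of positive length, then $\K_J(\e)$ is
   comparable to $1/\e$ for $0<\e\le H^6(1)$. So $\psi_H(J)<\infty$ is
   equivalent to \eqref{eq:qs}. If \eqref{eq:qs} holds, then we apply
   Theorem~\ref{thm:main} to each $[k,k+1]$ and find that $\mathscr{L}(H)$
   holds q.s. Conversely, if $\mathscr{L}(H)$ holds q.s., then $[0,1]$ is
   a countable union of closed sets on which $\psi_H$ is finite. By
   Baire's theorem one of them contains such an interval $J$, and
   \eqref{eq:qs} follows.
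\end{proof}

\end{document}
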